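\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{Sharp criteria for coexistence in a random growth model with competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-colour Hastings--Levitov model of Turnbull and Turner, in which the size of a particle depends on its colour and on the harmonic measures of the two regions. We give an integral test for almost sure coexistence, and find the critical particle size at which the harmonic measure ceases to be ergodic. We determine all possible small-particle limits of its long-time distribution. For coefficients with power-law behaviour at the endpoints, we give a necessary and sufficient condition for this limit to have a density. The published ergodic theorem for the model turns out to need a hypothesis at the endpoints, and our results correct and extend it.
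\end{abstract}

\section{Introduction}

Turnbull and Turner \cite{TT} introduced competition into the Hastings--Levitov model HL(0) of planar growth \cite{HL}. Their cluster has a red and a blue region, and the size of each new particle depends on the harmonic measure of the region that receives it. They asked whether the sizes can be chosen so that both regions keep growing, and so that their harmonic measures settle into a non-trivial equilibrium. Their main theorem gives sufficient conditions in terms of a limiting diffusion.

In this paper we look for conditions that are both necessary and sufficient. The answer depends on a quantity which the diffusion does not see: the size of the particles of the dominant colour, compared with the harmonic measure left to the other colour. In particular, the main theorem of \cite{TT} is not correct as stated, and in the example given there one colour almost surely dies out. We identify the missing hypothesis, with its optimal constant, and we also treat coefficients that violate the Lyapunov condition imposed in \cite{TT}.

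\subsection{The conformal model}

For $v>0$, let $f_v$ be the conformal map from $\{|z|>1\}$ onto $\{|z|>1\}\setminus(1,1+d]$ with $f_v(z)=e^vz+O(1)$ at infinity. It attaches a slit of capacity $v$, whose length satisfies $d\sim2\sqrt v$ as $v\to0$. Put $f_v^\theta(z)=e^{\pi i\theta}f_v(e^{-\pi i\theta}z)$. The cluster with $n$ particles is the complement of the image of $f_{c_1}^{\theta_1}\circ\dots\circ f_{c_n}^{\theta_n}$. The angles $\theta_n$ are independent and uniform on $[-1,1)$. Particles arrive at the jump times of a Poisson process $(N_t)$ of rate $c^{-3/2}$, where $c\in(0,1/2]$ is a scaling parameter.

Initially the upper half of the unit circle is red and the lower half is blue. Each particle inherits the colour of its point of attachment. Let $X_t^c\in(0,2)$ be twice the harmonic measure from infinity of the red region, so $X_0^c=1$. When $X_t^c=x$, the next particle is red with probability $x/2$. Its capacity is
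\[
p=p(x)=c\,s^+(x,c)\quad\text{if it is red},\qquad q=q(x)=c\,s^-(x,c)\quad\text{if it is blue}.
\]
Throughout, the functions $s^\pm(\cdot,c)$ are positive, Borel, and bounded above uniformly in $c$. For each $c$ they are bounded away from zero on compact subsets of $(0,2)$.

A colour \emph{survives} if it receives infinitely many particles, and there is \emph{coexistence} if both colours survive. The reflection $x\mapsto2-x$ exchanges the colours. A condition stated at $0$ is said to hold \emph{at $2$} if it holds at $0$ for the reflected functions $s^\mp(2-x,c)$.

\subsection{Harmonic measure}

Measure arc length on the unit circle in units of $\pi$. The inverse of $f_v$ sends the point at distance $u$ from the base of the slit to the point at distance $\gamma_v(u)$, where
\begin{equation}\label{eq:gamma}
\cos\frac{\pi\gamma_v(u)}2=e^{-v/2}\cos\frac{\pi u}2,\qquad 0\le u\le2 .
\end{equation}
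Set
\[
R_v(x,u)=\gamma_v(u)+\gamma_v(x-u),\qquad B_v(x,u)=\gamma_v(u+x)-\gamma_v(u).
\]
As shown in \cite{TT}, $X_t^c=Y_{N_t}$, where $(Y_n)$ is the Markov chain with kernel $P=P_++P_-$ and
\begin{equation}\label{eq:kernel}
P_+f(x)=\frac12\int_0^xf(R_p(x,u))\,du,\qquad P_-f(x)=\frac12\int_0^{2-x}f(B_q(x,u))\,du .
\end{equation}
The two terms correspond to red and blue arrivals. The generator of $X^c$ is $L^c=c^{-3/2}(P-I)$.

The case $s^\pm\equiv1$ is HL(0). Norris and Turner \cite{NT} proved that its harmonic measure flow converges to the coalescing Brownian flow as $c\to0$. For fixed $c$, the process $X^c$ is then a martingale and only one colour survives. See Chen, Procaccia and Zong \cite{CPZ}, who also find the order of the time at which one tree takes over, and \cite{BPT} for the half-plane. These results concern identically distributed particles. We know of no work besides \cite{TT} on the model with competition.

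\subsection{Conditions for coexistence}

Put $\eps_c=c^{1/2}/\log(1/c)$ and $h_c(x)=(s^+(x,c)-s^-(x,c))/\eps_c$. The diffusive regime is defined by the following assumption.
\begin{itemize}
\item[(A)] There are continuous functions $s>0$ and $h$ on $(0,2)$ such that $s^\pm(\cdot,c)\to s$ and $h_c\to h$ locally uniformly as $c\to0$.
\end{itemize}
The coefficients and speed density of the limiting diffusion, found in \cite{TT}, are
\[
a=\frac{32s^{3/2}}{3\pi^3},\qquad b=\frac h{\pi^2},\qquad m(x)=\frac1{a(x)}\exp\int_1^x\frac{2b(y)}{a(y)}\,dy .
\]
Write $M=\int_0^2m$. We call $X^c$ \emph{ergodic} if it has an invariant probability $\mu^c$ on $(0,2)$ to which it converges in total variation from every starting point. The property of interest is this.
\begin{itemize}
\item[(E)] $M<\infty$, the process $X^c$ is ergodic for all small $c$, and $\mu^c\to M^{-1}m(x)\,dx$ weakly as $c\to0$.
\end{itemize}

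The main theorem of \cite{TT} assumes that the convergence in (A) is uniform, that $s$ and $h$ are Lipschitz, and that
\begin{itemize}
\item[(i)] the scale density $1/(am)$ is non-integrable at both endpoints;
\item[(ii)] $M<\infty$;
\item[(iii)] $2(x-1)b(x)+a(x)\le-C_1(x-1)^2+C_2$ for some $C_1>C_2>0$.
\end{itemize}
It asserts that $\lim_{c\to0}\lim_{t\to\infty}X_t^c$ has density $m/M$. We give a counterexample in Section~\ref{sec:counter}. The proof in \cite{TT} uses that the drift $b^c$ of $X^c$ converges to $b$ uniformly on $(0,2)$. However, (iii) forces $b(0+)>0$, whereas $b^c(0+)=0$ for every $c$, by \eqref{eq:Dbound} below. The approximation on compact subintervals is not affected.

The following statement summarises Theorems \ref{thm:test}, \ref{thm:threshold}, \ref{thm:limits}, \ref{thm:main} and \ref{thm:iff}. The constant $\Lambda_*\approx1.21$ is defined in Definition~\ref{def:crit}.

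\begin{theorem}\label{thm:intro}
Assume {\rm(A)}.
\begin{itemize}
\item[(a)] Fix $c$. Suppose that $s^-(\cdot,c)$ is non-decreasing near $0$ and $s^+(\cdot,c)$ is non-increasing near $2$. There is almost sure coexistence if and only if
\[
\int_0^1\frac{dx}{\sqrt{s^-(x,c)}}=\int_1^2\frac{dx}{\sqrt{s^+(x,c)}}=\infty .
\]
\item[(b)] Suppose that $s$ and $h$ behave like powers at both endpoints, and that the convergence in {\rm(A)} holds there in the relative sense (condition {\rm(P)} of Section~\ref{sec:iff}). Then {\rm(E)} holds if and only if
\[
M<\infty\qquad\text{and}\qquad s(x)=O\big(x^2(2-x)^2\big).
\]
Otherwise, all iterated limits of $X_t^c$ are carried by $\{0,2\}$.
\item[(c)] Suppose that, for some $h_0,K,\eta>0$ and $\Lambda<\Lambda_*$,
\[
h_c(x)\ge h_0,\qquad c\,s^-(x,c)\le\Lambda x^2,\qquad s^-(x,c)\le K(x^{2/3}+c^\eta)
\]
for all small $x$ and $c$, and likewise at $2$. Then {\rm(E)} holds. In contrast, $X^c$ is never ergodic if $c\,s^-(x,c)\ge\Lambda_*x^2$ near $0$.
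\item[(d)] For given $s$ and $h$, the possible laws of $\lim_{c\to0}\lim_{t\to\infty}X_t^c$ are exactly the probability measures of the form $w_0\delta_0+w\,m(x)\,dx+w_2\delta_2$.
\end{itemize}
\end{theorem}

The threshold in (c) has a geometric meaning. After the cluster is mapped out, a blue slit should be shorter than about $0.701$ times the length of the red arc. Section~\ref{sec:rate} shows that the third inequality in (c) cannot be omitted. We do not have an explicit test for (E) covering completely arbitrary $s^\pm$; one case left open is described in Remark~\ref{rem:open}.

As in \cite{TT}, ergodicity is proved from a drift inequality and a minorisation. The new ingredients are an analysis of long runs of particles of one colour, and drift inequalities that remain valid where the diffusion approximation fails. Section~\ref{sec:est} contains estimates for a single jump. Section~\ref{sec:fixed} treats fixed $c$, Section~\ref{sec:limit} treats the limit $c\to0$, and Section~\ref{sec:ex} gives examples.

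\section{Jump estimates}\label{sec:est}

We write $C$ and $\kappa$ for positive constants that may change from line to line. Differentiating \eqref{eq:gamma} gives
\begin{equation}\label{eq:der}
\gamma_v'(u)=\frac{\sin(\pi u/2)}{\sqrt{e^v-1+\sin^2(\pi u/2)}},\qquad
\partial_v\gamma_v(u)=\frac{\cos(\pi u/2)}{\pi\sqrt{e^v-1+\sin^2(\pi u/2)}} .
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] $B_v(x,u)$ is decreasing in $v$. It is concave in $u$ and symmetric about $u=1-x/2$. Also $0<B_v\le e^{-v/2}x$ and $x-B_v\le2\sqrt v$.
\item[(b)] $R_v(x,u)=2-B_v(2-x,u)$ is increasing in $v$, and $R_v\ge\max(x,\sqrt{v\wedge1})$.
\item[(c)] $P_+(x,\cdot)$ dominates one half of Lebesgue measure on $[R_p(x,x/2),R_p(x,0)]$. The length of this interval is a positive continuous function of $(x,p)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\gamma_v'$ is an increasing concave function of $\sin(\pi u/2)$. So it is concave on $[0,2]$ and symmetric about $1$. It decreases in $v$ and is at most $e^{-v/2}$. Moreover $\gamma_v(2-u)=2-\gamma_v(u)$, and
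\[
\tfrac12\sqrt{v\wedge1}\le\gamma_v(0)=\tfrac2\pi\arctan\sqrt{e^v-1}\le\tfrac2\pi\sqrt v .
\]
Parts (a) and (b) follow from
\[
B_v(x,u)=\int_u^{u+x}\gamma_v',\qquad \int_0^2(1-\gamma_v')=2\gamma_v(0),\qquad R_v\ge2\gamma_v(0).
\]
For (c), note that $-\partial_uR_p=\gamma_p'(x-u)-\gamma_p'(u)\in(0,1]$ for $0<u<x/2$.
\end{proof}

In particular, all jumps of $X^c$ are $O(\sqrt c)$. The moments of a red jump are
\[
D(x,v)=\frac12\int_0^x(R_v(x,u)-x)\,du,\qquad S(x,v)=\frac12\int_0^x(R_v(x,u)-x)^2\,du .
\]

\begin{lemma}\label{lem:moments}
We have
\begin{equation}\label{eq:D}
D(x,v)=\frac2{\pi^2}\int_0^v\arsinh\frac{\sin(\pi x/2)}{\sqrt{e^w-1}}\,dw .
\end{equation}
Furthermore $S(x,v)\le Cv^{3/2}$, and $S(x,v)/v^{3/2}\to16/(3\pi^3)$ as $v/(x(2-x))^2\to0$.
\end{lemma}

\begin{proof}
Let $g(u)=\gamma_v(u)-u$. Then $D(x,v)=\int_0^xg$, and \eqref{eq:D} follows by integrating the second formula in \eqref{eq:der}.

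Put $\delta=2\sqrt v/\pi$. We have $g(2-u)=-g(u)$, and \eqref{eq:der} gives
\begin{equation}\label{eq:g}
0\le g(u)\le\min\{\delta,\delta^2/(2u)\},\qquad 0<u\le1 .
\end{equation}
Since $S=\int_0^{x/2}(g(u)+g(x-u))^2du$, this gives $S\le C\delta^3$.

Now suppose $\delta/d\to0$, where $d=\min(x/2,2-x)$. By \eqref{eq:g}, $\int_{x/2}^xg^2\le\delta^4/(2d)=o(\delta^3)$. By \eqref{eq:der}, $g(\delta y)/\delta\to\sqrt{1+y^2}-y$. Dominated convergence therefore gives
\[
\delta^{-3}\int_0^{x/2}g^2\to\int_0^\infty\big(\sqrt{1+y^2}-y\big)^2dy=\frac23 .
\]
Hence $S\sim\frac23\delta^3=16v^{3/2}/(3\pi^3)$.
\end{proof}

By reflection, the first two moments of the jumps of $X^c$ per unit time are
\begin{equation}\label{eq:bc}
b^c(x)=\frac{D(x,p)-D(x,q)}{c^{3/2}},\qquad a^c(x)=\frac{S(x,p)+S(2-x,q)}{c^{3/2}} .
\end{equation}
From \eqref{eq:D} we also get
\begin{equation}\label{eq:Dbound}
D(x,v)\le\tfrac2\pi x\sqrt v .
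\end{equation}
The next statement is the local form of the diffusion approximation of \cite{TT}.

\begin{proposition}\label{prop:local}
Assume {\rm(A)}. Then $a^c\to a$ and $b^c\to b$ locally uniformly. If $f\in C^2(0,2)$ and $f'$ has compact support, then $L^cf\to Lf:=bf'+\frac12af''$ uniformly on $(0,2)$.
\end{proposition}

\begin{proof}
On a compact set we have $p,q\asymp c$. So the integrand in \eqref{eq:D} equals $\frac12\log(1/c)+O(1)$ for $w$ between $q$ and $p$. Also $p-q=c^{3/2}h_c/\log(1/c)$. This gives $b^c\to b$, and $a^c\to a$ by Lemma~\ref{lem:moments}. The last claim follows from Taylor's formula, as the jumps are $O(\sqrt c)$.
\end{proof}

Near $0$ we shall use the test function $U(x)=1/x$. The contribution of blue jumps to $(P-I)U(x)$ is $\Psi(x,q)$, where
\[
\Psi(x,v)=\frac12\int_0^{2-x}\Big(\frac1{B_v(x,u)}-\frac1x\Big)du .
\]
This is increasing in $v$. Lemma~\ref{lem:basic}(b) bounds the red contribution, and gives
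\begin{equation}\label{eq:U}
(P-I)U(x)\le\Psi(x,q)-\frac12\Big(1-\frac x{\sqrt{p\wedge1}}\Big)_+ .
\end{equation}

\begin{definition}[Critical size]\label{def:crit}
For $\lambda>0$, let
\[
\varphi_\lambda(y)=\frac1{\sqrt{(y+1)^2+\lambda^2}-\sqrt{y^2+\lambda^2}}-1,\qquad F(\lambda)=\int_0^\infty\varphi_\lambda(y)\,dy .
\]
Let $\lambda_*$ be the solution of $F(\lambda)=1/2$, and put $\Lambda_*=\pi^2\lambda_*^2/4$.
\end{definition}

The denominator in $\varphi_\lambda$ equals $\int_y^{y+1}(1+\lambda^2/z^2)^{-1/2}dz$. Hence $\varphi_\lambda$ is bounded, is strictly increasing in $\lambda$, and is at most $\lambda^2/(2y^2)$. So $F$ is a continuous increasing bijection of $(0,\infty)$, and $\lambda_*$ is well defined. Numerically $\lambda_*\approx0.701$ and $\Lambda_*\approx1.21$; the proofs do not use these values.

\begin{lemma}\label{lem:Psi}
Fix $\lambda>0$ and let $v=\pi^2\lambda^2x^2/4$. Then $\Psi(x,v)\ge F(\lambda)-\lambda^2x$ for $x\le1$, and $\Psi(x,v)\to F(\lambda)$ as $x\to0$.
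\end{lemma}

\begin{proof}
By the symmetry of $B_v$ and the substitution $u=xy$,
\[
\Psi(x,v)=\int_0^{1/x-1/2}\Big[\Big(\int_y^{y+1}\gamma_v'(xz)\,dz\Big)^{-1}-1\Big]dy .
\]
By \eqref{eq:der}, $\gamma_v'(xz)\le(1+\lambda^2/z^2)^{-1/2}$, with equality in the limit $x\to0$. So the integrand is at least $\varphi_\lambda(y)$ and converges to it. The lower bound follows, since $\int_{1/x-1/2}^\infty\varphi_\lambda\le\lambda^2x$.

For $x\le1/2$ we have $xz\le5/4$ in the range of integration. There $\gamma_v'(xz)\ge(1+\lambda_1^2/z^2)^{-1/2}$ for a constant $\lambda_1$. So the integrand is dominated by $\varphi_{\lambda_1}$, and the limit follows.
\end{proof}

\section{Fixed particle size}\label{sec:fixed}

In this section $c$ is fixed, constants may depend on $c$, and the starting point is arbitrary. By Lemma~\ref{lem:basic}(a), an unbroken run of blue particles drives $Y_n$ down to $0$. Given $y,\epsilon>0$, a bounded number of them takes every point of $(0,2-\epsilon]$ into $(0,y]$.

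\subsection{An integral test for survival}

We use the following regularity condition at $0$.
\begin{itemize}
\item[(R)] There are $K\ge1$ and $x_0\in(0,1]$ such that $q(y)\le Kq(x)$ whenever $x/2\le y\le x\le x_0$.
\end{itemize}
It holds if $q$ is non-decreasing near $0$, or comparable to a power of $x$.

\begin{theorem}\label{thm:test}
Assume {\rm(R)} at $0$.
\begin{itemize}
\item[(a)] If $\int_0^1s^-(x,c)^{-1/2}dx=\infty$, then red survives almost surely.
\item[(b)] If this integral is finite, then red dies out with positive probability. It does so almost surely on the event $\{\liminf_tX_t^c<2\}$.
\end{itemize}
Consequently, if {\rm(R)} holds at both endpoints, coexistence is almost sure if and only if both integrals in Theorem~\ref{thm:intro}(a) diverge. If both converge, then almost surely only one colour survives.
\end{theorem}

\begin{proof}
Let $e(x)$ be the probability, starting from $x$, that no red particle ever arrives.

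We first prove (b). Put $H(x)=\int_0^xq^{-1/2}$. By (R),
\[
H(x)-H(x')\ge\frac{x-x'}{2\sqrt{Kq(x)}},\qquad 0\le x'\le x\le x_0 .
\]
Taking $x'=0$ shows that $x/\sqrt{q(x)}\to0$ as $x\to0$. Since $q$ is bounded, \eqref{eq:D} then gives $D(x,q)\ge\kappa x\sqrt q$ for small $x$. For such $x$,
\[
P_-H(x)\le H(x)-\frac{D(x,q)}{2\sqrt{Kq}}\le H(x)-\kappa x .
\]
Blue steps decrease $x$, so we can iterate this to obtain
\[
1-e(x)=\sum_{j\ge0}\int P_-^j(x,dy)\,\frac y2\le\frac{H(x)}{2\kappa}.
\]
Thus $e\ge1/2$ near $0$. It follows that $e$ is bounded below on each interval $(0,2-\epsilon]$. The conditional probability at step $n$ that red dies out is at least $e(Y_n)$, so L\'evy's zero--one law gives (b).

For (a), it suffices by the Markov property to show that $e\equiv0$. Let $Z_n$ be the chain with kernel $P_-(x,\cdot)/(1-x/2)$. Then $Z_n\downarrow0$ and $e(x)=\E_x\prod_{n\ge0}(1-Z_n/2)$. So we must show that $\Sigma=\sum_nZ_n$ is almost surely infinite. Suppose that $Z_0\le x_0$, and let $y<Z_0$.

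We begin by bounding the overshoot below $y$. Choose $r\in(0,1/2]$ such that $\gamma_v'\ge2r$ on $[1/2,3/2]$ for all $v\le\sup q$. For $y<z\le1$, the function $u\mapsto B_{q(z)}(z,u)$ is positive, concave and increasing on $[0,1-z/2]$. Its final value is at least $2rz$. So the set where it is at most $y$, if not empty, is an interval $[0,u_1]$, and the value at $u_1$ is at least $2ry$. By concavity it exceeds $ry$ on $[u_1/2,u_1]$. Hence
\[
\PP_z(Z_1\le ry)\le\tfrac12\PP_z(Z_1\le y).
\]
Summing over the time of crossing, we see that the first value of $Z$ in $(0,y]$ exceeds $ry$ with probability at least $1/2$.

On $[ry/2,y]$ we have $q\le Cq(y)$, by (R). By \eqref{eq:Dbound}, the mean decrement of $Z$ there is at most $Cy\sqrt{q(y)}$. By Markov's inequality, the chain started in $(ry,y]$ leaves $[ry/2,y]$ within $n$ steps with probability at most $Cn\sqrt{q(y)}$. Take $n=\lfloor\kappa/\sqrt{q(y)}\rfloor$ with $\kappa$ small. We find that
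\[
\PP\Big(\Sigma_y\ge\frac{\kappa y}{\sqrt{q(y)}}\Big)\ge\frac14,\qquad\text{where}\quad\Sigma_y=\sum_nZ_n1_{\{ry/2\le Z_n\le y\}} .
\]
On the other hand, $\int_0^{Z_0}\Sigma_y\,dy/y\le\Sigma\log(2/r)$. If the event $\{\Sigma\le k\}$ had probability at least $7/8$, we would get
\[
k\log\frac2r\ge\int_0^{Z_0}\E[\Sigma_y;\Sigma\le k]\,\frac{dy}y\ge\frac\kappa8\int_0^{Z_0}\frac{dy}{\sqrt{q(y)}}=\infty .
\]
So $\PP_z(\Sigma<\infty)\le7/8$ for every $z\le x_0$. L\'evy's zero--one law now gives $\Sigma=\infty$ almost surely, from any starting point.

The final assertions follow by reflection, since at least one of $\liminf X_t^c<2$ and $\limsup X_t^c>0$ always holds.
\end{proof}

\subsection{The threshold for ergodicity}

We use Foster's criterion in the following form \cite[Theorems 11.3.4 and 13.3.3]{MT}.

\begin{theorem}[Meyn and Tweedie]\label{thm:MT}
Let $Q$ be a $\phi$-irreducible aperiodic Markov kernel. Let $J$ be a set such that, for some $n$, the measures $Q^n(x,\cdot)$, $x\in J$, dominate a common non-zero measure. Suppose that $V\ge0$ is finite, is bounded on $J$, and satisfies $QV\le V-1+C1_J$. Then $Q$ has a unique invariant probability, and $Q^k(x,\cdot)$ converges to it in total variation for every $x$.
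\end{theorem}

\begin{proposition}\label{prop:foster}
Assume {\rm(A)}, and let $c$ be small enough. Suppose that $V\ge0$ is locally bounded, that $L^cV$ is bounded above, and that $L^cV\le-1$ outside a compact set. Then $X^c$ is ergodic. If moreover $L^cV\le C-\psi$ with $\psi\ge0$, then $\mu^c(\psi)\le C$.
\end{proposition}

\begin{proof}
For $x\in[1/2,3/2]$ we have $p,q\asymp c$. By \eqref{eq:g},
\[
R_p(x,x/2)-x=O(c),\qquad R_p(x,0)-x\ge\tfrac12\sqrt p-O(c).
\]
By Lemma~\ref{lem:basic}(c) and reflection, there is $\ell\asymp\sqrt c$ such that the jump from any such $x$ has density at least $1/2$ on $[\ell,4\ell]$ and on $[-4\ell,-\ell]$.

Let $J\subset(0,2)$ be compact. From $J$, a run of bounded length of a single colour brings the chain into $[1/2,3/2]$, since jumps are shorter than $1$. Boundedly many jumps of length in $[\ell,2\ell]$ then bring it into $[1-\ell,1+\ell]$. From there, the next position has density at least $1/2$ on $[1+2\ell,1+3\ell]$. All this has probability bounded below on $J$.

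Let $Q=(I+P)/2$. Since $Q$ may stand still, there is a single $n$ such that $Q^n(x,\cdot)$ dominates a fixed multiple of Lebesgue measure on $[1+2\ell,1+3\ell]$ for all $x\in J$. In particular $Q$ is irreducible, and it is aperiodic. Apply Theorem~\ref{thm:MT} to a multiple of $V$. The process $X^c$ is the $Q$-chain run at rate $2c^{-3/2}$, so it is ergodic.

Finally, iterating the drift inequality gives $k^{-1}\sum_{j<k}Q^j\psi(x)\le C+2c^{-3/2}V(x)/k$. Truncate $\psi$ and let $k\to\infty$.
\end{proof}

\begin{theorem}\label{thm:threshold}
\begin{itemize}
\item[(a)] If $q(x)\ge\Lambda_*x^2$ for all small $x$, then $\PP(X_t^c\in J)\to0$ as $t\to\infty$ for every compact $J\subset(0,2)$.
\item[(b)] Assume {\rm(A)} and let $c$ be small enough. If $\limsup_{x\to0}q(x)/x^2<\Lambda_*$ and $\lim_{x\to0}p(x)/x^2=\infty$, and likewise at $2$, then $X^c$ is ergodic.
\end{itemize}
\end{theorem}

\begin{proof}
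For (a), let $T=\sum_{j\ge0}P_-^j1$ be the mean number of arrivals up to the first red one. We claim that $T\equiv\infty$. Since blue steps decrease $x$, we have $P_-^j1(x)\ge(1-x/2)^j$, so $T(x)\ge2/x$. Put $V(x)=1/x-2\lambda_*^2$. On a small interval $(0,x_1]$ we have $0<V\le T$ and, by Lemma~\ref{lem:Psi},
\[
P_-V(x)=V(x)+\Psi(x,q)-\tfrac12+\lambda_*^2x\ge V(x).
\]
Blue steps preserve this interval. On it, therefore,
\[
T=\sum_{j<n}P_-^j1+P_-^nT\ge\sum_{j<n}P_-^j1+V .
\]
Letting $n\to\infty$ gives $T\ge T+V$, so $T=\infty$ on $(0,x_1]$. Every point is led into this interval by a blue run, which proves the claim.

Put $G_k=\sum_{j<k}P_+P_-^j1$. For $x\in J$, the interval in Lemma~\ref{lem:basic}(c) has length bounded below. So it contains one of finitely many fixed intervals. By the claim and monotone convergence, $\inf_JG_k\to\infty$.

Decomposing according to the last red particle among the first $n\ge k$, we have
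\[
\sum_{j<k}\E\big[(P_+P_-^j1)(Y_{n-j-1})\big]\le1 .
\]
Average over $n=N_t$. For fixed $j$, the total variation distance between the laws of $N_t$ and $N_t-j-1$ tends to $0$. Hence $\limsup_t\E G_k(X_t^c)\le1$. So $\limsup_t\PP(X_t^c\in J)\le1/\inf_JG_k$ for every $k$, which proves (a).

For (b), take $V(x)=1/x+1/(2-x)$. By \eqref{eq:U} and Lemma~\ref{lem:Psi}, $(P-I)U\le-\kappa$ near $0$. The other term of $V$ increases only at red arrivals, so it contributes at most $O(x)$ there. The same argument applies near $2$, and $(P-I)V$ is locally bounded. Apply Proposition~\ref{prop:foster} to a multiple of $V$.
\end{proof}

\section{Limit distributions}\label{sec:limit}

We now assume (A) and let $c\to0$. Constants do not depend on $x$ or $c$.

\subsection{The possible limits}

\begin{definition}[Iterated limit]
An \emph{iterated limit} is a weak limit on $[0,2]$ of a sequence $\nu_n$, where $c_n\to0$ and $\nu_n$ is a weak limit point of the law of $X_t^{c_n}$ as $t\to\infty$.
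\end{definition}

\begin{theorem}\label{thm:limits}
Every iterated limit has the form
\begin{equation}\label{eq:form}
\nu=w_0\delta_0+w\,m(x)\,dx+w_2\delta_2,\qquad w_0,w,w_2\ge0 .
\end{equation}
In particular $w=0$ if $M=\infty$.

Conversely, let $s>0$ be bounded and continuous, let $h$ be continuous, and let $\nu$ be a probability measure of the form \eqref{eq:form}. Then there are $s^\pm$ satisfying {\rm(A)} such that $X^c$ is ergodic for small $c$ and $\mu^c\to\nu$.
\end{theorem}

\begin{proof}[Proof of the first part]
Let $\phi\in C^1(0,2)$ have compact support, and choose $f$ with $f'=\phi/(am)$. Since $(am)'=2bm$, we have $Lf=\phi'/(2m)$. For fixed $c$,
\[
\E L^cf(X_t^c)=c^{-3/2}\big(\E f(Y_{N_t+1})-\E f(Y_{N_t})\big)\to0\qquad\text{as }t\to\infty .
\]
Hence $|\nu_n(Lf)|\le\|L^{c_n}f-Lf\|_\infty$, which tends to $0$ by Proposition~\ref{prop:local}. So $\int\phi'm^{-1}d\nu=0$ for every $\phi$. Thus $m^{-1}\nu$ is a multiple of Lebesgue measure on $(0,2)$.
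\end{proof}

The converse is proved at the end of Section~\ref{sec:iff}.

\subsection{Convergence to the speed measure}

To prove (E), it remains to establish ergodicity and rule out atoms at the endpoints.

\begin{definition}[Repelling endpoint]
The endpoint $0$ is \emph{repelling} if one of the following conditions holds for all $x\le x_0$ and $c\le c_0$, with positive constants $x_0,c_0,h_0,K$.
\begin{itemize}
\item[(B1)] For some $\Lambda<\Lambda_*$ and $\eta>0$,
\[
h_c(x)\ge h_0,\qquad c\,s^-(x,c)\le\Lambda x^2,\qquad s^-(x,c)\le K(x^{2/3}+c^\eta).
\]
\item[(B2)] For some $\beta\ge1$ and $\sigma>1+\beta$,
\[
h_c(x)\ge\frac{16\sigma}{3\pi}\,\frac{s^-(x,c)^{3/2}}x+h_0x^{1+\beta},\qquad s^-(x,c)\le Kx^2 .
\]
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
If {\rm(A)} holds and both endpoints are repelling, then {\rm(E)} holds.
\end{theorem}

\begin{proof}
We shall find $x_1,\zeta>0$, numbers $\omega=\omega(c)\ge0$ tending to $0$, and locally bounded non-increasing functions $V_c\ge0$ such that, for small $c$,
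\begin{equation}\label{eq:goal}
L^cV_c(x)\le-\kappa(x\vee\omega)^{-\zeta}\quad\text{on }(0,x_1],\qquad L^cV_c\le C\quad\text{on }[x_1,2).
\end{equation}
Suppose this is done. Then $L^cV_c\le C-\kappa(x\vee\omega)^{-\zeta}$ on all of $(0,2)$. Add the corresponding function for the endpoint $2$ and apply Proposition~\ref{prop:foster}. It shows that $X^c$ is ergodic for small $c$, and that
\[
\mu^c((0,y])\le C(y\vee\omega)^\zeta ,
\]
with a similar bound at $2$. So no iterated limit has an atom at an endpoint. The first part of Theorem~\ref{thm:limits} then gives (E).

Since $V_c$ is non-increasing and $R_v$ is increasing in $v$, lowering $p(x)$ can only increase $L^cV_c(x)$. When proving the first inequality in \eqref{eq:goal}, we may therefore assume \emph{equality} in the lower bound for $h_c$. Fix a smooth function $0\le\chi\le1$, equal to $1$ on $(0,1/2]$ and to $0$ on $[1,2)$. We always take $x_1\le\min(x_0,1/4)$.

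\medskip\noindent\emph{Case (B1).} We may assume $\eta\le1/8$. Put $\omega=c^\eta$, so that all jumps are $o(\omega)$. For $\zeta\in(0,1/2)$, to be chosen, set
\[
W(x)=\int_x^2\chi(y)(y\vee\omega)^{-2\zeta}dy,\qquad V_c=W+\omega^{-\zeta}c^{3/2}U .
\]
Then $L^cV_c=L^cW+\omega^{-\zeta}(P-I)U$. For $x\ge\omega/2$, the last term is $O(\omega^{-2-\zeta}\sqrt c)=o(1)$. On $[x_1/2,2)$, the function $W$ is smooth and, for small $c$, independent of $c$. It is constant on $[1,2)$. So Proposition~\ref{prop:local} gives the second inequality in \eqref{eq:goal}.

By Lemma~\ref{lem:Psi}, we can choose $x_1$ and $\xi>0$ such that $\Psi(x,q)\le\frac12-2\xi$ for $x\le x_1$. Write $\tau=p-q=h_0c^{3/2}/\log(1/c)$. Since $W$ is affine on $(0,\omega]$,
\[
L^cW(x)=-\omega^{-2\zeta}b^c(x)\le0\qquad\text{for }x\le\omega/2 .
\]
We consider three ranges of $x$.

If $x\le2\xi\sqrt\tau$, then $x/\sqrt p\le2\xi$. So \eqref{eq:U} gives $(P-I)U\le-\xi$, and $L^cV_c\le-\xi\omega^{-\zeta}$.

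If $2\xi\sqrt\tau\le x\le\omega/2$, then $p=q+\tau\le Cx^2$. The integrand in \eqref{eq:D} is then bounded below for $w\le p$, so $b^c\ge\kappa/\log(1/c)$. Also $(P-I)U\le1/2$. Hence, for small $c$,
\[
L^cV_c\le-\frac{\kappa\,\omega^{-2\zeta}}{\log(1/c)}+\frac{\omega^{-\zeta}}2\le-\omega^{-\zeta}.
\]

If $\omega/2\le x\le x_1$, then $q\le p\le Ccx^{2/3}$, so $a^c\le Cx$ by Lemma~\ref{lem:moments}. As $x/\sqrt c\ge c^{-3/8}/2$, the integrand in \eqref{eq:D} is at least $\frac14\log(1/c)$ for $w\le p$. So $b^c\ge b_0:=h_0/(2\pi^2)$. On $[x/2,2x]$ the function $W'$ is Lipschitz, and $W''\le8\zeta(x\vee\omega)^{-2\zeta}/x$ almost everywhere. Taylor's formula gives
\[
L^cW(x)\le(x\vee\omega)^{-2\zeta}(-b_0+C\zeta),
\]
where $C$ does not depend on $\zeta$. Choose $\zeta$ with $C\zeta\le b_0/2$. This proves \eqref{eq:goal}.

\medskip\noindent\emph{Case (B2).} Choose $\zeta>0$ with $1+\beta+\zeta<\sigma$. Put $\omega=0$ and
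\[
V_c(x)=\int_x^2\chi(y)y^{-1-\beta-\zeta}dy .
\]
The second inequality in \eqref{eq:goal} follows as before. Let $x\le x_1$; all $o(1)$ terms below are uniform in such $x$. Equality in (B2) gives $h_c\le Cx^2$, so $q\le p\le Ccx^2$. Thus jumps are $O(\sqrt c\,x)$, and the integrand in \eqref{eq:D} is at least $\frac12\log(1/c)-C$ for $w\le p$. Also
\[
p^{3/2}-q^{3/2}\le\tfrac32\sqrt p\,(p-q)\le Cc^{3/2}\eps_c\,xh_c .
\]
Lemma~\ref{lem:moments} now gives
\[
b^c\ge(1-o(1))\frac{h_c}{\pi^2},\qquad a^c\le(1+o(1))\frac{32}{3\pi^3}(s^-)^{3/2}+o(1)\,xh_c .
\]
By Taylor's formula and (B2),
\[
L^cV_c(x)\le\frac{x^{-1-\beta-\zeta}}{\pi^2}\Big(-(1-o(1))h_c+(1+o(1))\frac{16(1+\beta+\zeta)}{3\pi}\frac{(s^-)^{3/2}}x\Big)\le-\frac{h_0}{2\pi^2}x^{-\zeta}
\]
for small $c$. This proves \eqref{eq:goal}.
\end{proof}

Condition (iii) implies $h(0+)>0>h(2-)$. So (B1) gives the following corrected form of the theorem of \cite{TT}, in which (i) and (ii) need not be assumed.

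\begin{corollary}
Suppose that {\rm(A)} holds, that $h_c\to h$ uniformly, and that $h(0+)>0>h(2-)$. If $s^-(x,c)\le Kx^2$ and $s^+(x,c)\le K(2-x)^2$ for all $x$ and $c$, then {\rm(E)} holds.
\end{corollary}

\subsection{A necessary and sufficient condition}\label{sec:iff}

We use the following condition at $0$.
\begin{itemize}
\item[(P)] For some $A_0,\eta>0$, $A_1\in\mathbb R$ and $\alpha,\alpha'\ge0$,
\[
s(x)=A_0x^\alpha(1+O(x^\eta)),\qquad h(x)=A_1x^{\alpha'}(1+O(x^\eta))\qquad\text{as }x\to0 .
\]
Moreover, $s^-(x,c)=(1+o(1))s(x)$ and $h_c(x)=(1+o(1))h(x)$ as $c\to0$, uniformly for $x$ near $0$.
\end{itemize}
The expansions hold, for instance, whenever $s$ and $h$ are analytic on $[0,2]$. The example in \cite{TT} satisfies (P) with $\alpha=2/3$.

\begin{theorem}\label{thm:iff}
Assume {\rm(A)}, and {\rm(P)} at both endpoints. The following are equivalent.
\begin{itemize}
\item[(a)] Property {\rm(E)} holds.
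\item[(b)] Some iterated limit gives positive mass to $(0,2)$.
\item[(c)] $M<\infty$ and $s(x)=O(x^2(2-x)^2)$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Assume (b). Then $M<\infty$, by the first part of Theorem~\ref{thm:limits}. If $\alpha<2$ at $0$, then for each small $c$ we have $q(x)\ge\Lambda_*x^2$ for all small $x$. Theorem~\ref{thm:threshold}(a) then contradicts (b). The same applies at $2$, so (c) holds.

Assume (c). Then $\alpha\ge2$, so $\beta:=3\alpha/2-2\ge1$. By (P), the limit
\[
\sigma_0=\lim_{x\to0}\frac{2xb(x)}{a(x)}=\lim_{x\to0}\frac{3\pi xh(x)}{16s(x)^{3/2}}
\]
exists in $[-\infty,\infty]$. If $\sigma_0=-\infty$, then $m\ge\kappa/a$ near $0$, which is not integrable. If $\sigma_0$ is finite, it is approached at a polynomial rate, so $m(x)\asymp x^{\sigma_0-3\alpha/2}$. Hence $M<\infty$ forces $\sigma_0>1+\beta$.

Choose $1+\beta<\sigma<\sigma'<\sigma_0$. For small $x$ and $c$, (P) gives
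\[
h_c\ge\frac{16\sigma'}{3\pi}\frac{(s^-)^{3/2}}x,\qquad \frac{(s^-)^{3/2}}x\asymp x^{1+\beta},\qquad s^-\le Kx^2 .
\]
So (B2) holds at $0$, and similarly at $2$. Theorem~\ref{thm:main} gives (a).
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:limits}]
For $k\ge2$, let $J_k=[1/k,2-1/k]$. Choose a continuous function $0<s_k\le1+\sup s$ that equals $s$ on $J_k$, equals $x^2$ near $0$, and equals $(2-x)^2$ near $2$. Put $a_k=32s_k^{3/2}/(3\pi^3)$.

Next choose a positive $C^1$ function $\Gamma_k$ that equals $am$ on $J_k$ and is a constant multiple of $a_k$ near each endpoint. This can be done so that $m_k=\Gamma_k/a_k$ has any prescribed positive integrals over $(0,1/k)$ and $(2-1/k,2)$. We choose these integrals so that the probability measures $\nu_k$ proportional to $m_k\,dx$ converge to $\nu$.

Put $h^{(k)}=\pi^2a_k\Gamma_k'/(2\Gamma_k)$. This function is continuous and bounded. It equals $h$ on $J_k$ and $16x^2/\pi$ near $0$. The pair $(s_k,h^{(k)})$ has speed density $m_k$. The family
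\[
s_k(x)+\eps_c\max\{\pm h^{(k)}(x),0\}
\]
satisfies (B2) at both endpoints, with $\beta=1$ and $\sigma=5/2$. By Theorem~\ref{thm:main}, its invariant laws converge to $\nu_k$ as $c\to0$.

Now let $k=k(c)\to\infty$ so slowly that the process is ergodic, that its invariant law is within $1/k$ of $\nu_k$ in the L\'evy metric, and that $\eps_c\sup|h^{(k)}|\le1/k$. The resulting family satisfies (A), and $\mu^c\to\nu$.
\end{proof}

\begin{remark}\label{rem:open}
By Theorem~\ref{thm:limits}, $M<\infty$ is exactly the condition for \emph{some} family with limits $s$ and $h$ to satisfy (E). Taking $s\equiv1$ and $h=16f'/(3\pi f)$ shows that every positive $C^1$ density $f$ on $(0,2)$ occurs as a limit. Our results do not decide (E) when $c\,s^-(x,c)=\Lambda(c)x^2$ near $0$ with $\Lambda(c)\uparrow\Lambda_*$.
\end{remark}

\section{Examples of extinction and coexistence}\label{sec:ex}

\subsection{A counterexample}\label{sec:counter}

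Take
\[
s^+(x,c)=x(2-x)+\eps_c(2-x),\qquad s^-(x,c)=x(2-x)+\eps_cx .
\]
The convergence in (A) is uniform, with Lipschitz limits $s=x(2-x)$ and $h=2(1-x)$. Near $0$ we have $2b/a\asymp x^{-3/2}$, so (i) and (ii) hold. With $C_2=32/(3\pi^3)$,
\[
2(x-1)b+a=-\frac4{\pi^2}(x-1)^2+C_2\big(1-(x-1)^2\big)^{3/2}\le-\Big(C_2+\frac4{\pi^2}\Big)(x-1)^2+C_2 ,
\]
so (iii) holds as well. Thus all the hypotheses of the main theorem of \cite{TT} are met.

However, both integrals in Theorem~\ref{thm:intro}(a) converge. By Theorem~\ref{thm:test}, for every $c$ only one colour survives, and $X_t^c$ converges almost surely to $0$ or $2$. By symmetry, the iterated limit is $(\delta_0+\delta_2)/2$.

\subsection{The example of Turnbull and Turner}

Let $s(x)=\pi^2(3x(2-x)/16)^{2/3}$. For $\Lambda\in(0,\infty]$, take
\[
s^+=\min\Big\{s+\pi^2\eps_c(2-x),\ \frac{\Lambda(2-x)^2}c\Big\},\qquad s^-=\min\Big\{s+\pi^2\eps_cx,\ \frac{\Lambda x^2}c\Big\}.
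\]
The case $\Lambda=\infty$ is the example in \cite[Section 4]{TT}. For every $\Lambda$, assumption (A) holds with $a=2x(2-x)$, $b=2(1-x)$ and $m=1/2$. Although the limiting diffusion is always the same, there are three phases.
\begin{itemize}
\item If $\Lambda=\infty$, then almost surely only one colour survives, by Theorem~\ref{thm:test}.
\item If $\Lambda_*\le\Lambda<\infty$, then coexistence is almost sure, by Theorem~\ref{thm:test}. Nevertheless, $X_t^c$ converges in law to $(\delta_0+\delta_2)/2$ for every $c$, by Theorem~\ref{thm:threshold}(a) and symmetry.
\item If $\Lambda<\Lambda_*$, then coexistence is almost sure and (B1) holds at both endpoints. So (E) holds, and the limit is uniform on $(0,2)$.
\end{itemize}

A uniform limit can also be obtained without a cut-off. For $\sigma>0$, let
\[
s=x^2(2-x)^2,\qquad h=\frac{32\sigma}{3\pi}x^2(2-x)^2(1-x),\qquad s^\pm=s+\eps_c\max\{\pm h,0\}.
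\]
Then $m\propto(x(2-x))^{\sigma-3}$. By Theorem~\ref{thm:iff}, (E) holds exactly when $\sigma>2$, and $\sigma=3$ gives the uniform law. Condition (iii) fails here, since $h(0)=0$.

\subsection{The growth bound in (B1) is needed}\label{sec:rate}

Return to $s=x(2-x)$ and $h=2(1-x)$. Fix $\Lambda\in(0,\Lambda_*)$ and $\omega\in(0,1]$, and take
\[
s^\pm=\min\{s+\omega,\ \Lambda x^2/c,\ \Lambda(2-x)^2/c\}+\eps_c\max\{\pm h,0\}.
\]
This family satisfies (A) with $s+\omega$ in place of $s$. It satisfies the first two inequalities of (B1), and it is ergodic for small $c$ by Theorem~\ref{thm:threshold}(b). We show that its iterated limits are carried by $\{0,2\}$. Constants may depend on $\omega$.

Let $f(x)=(y-x)_+^3$ with $y\le1/4$, and let $k$ be a large constant. For $x\le k\sqrt c$ we have $q\ge\kappa x^2$, so $0\le b^c\le C/\log(1/c)$ by \eqref{eq:D}. By convexity, $L^cf\ge b^cf'\ge-o(1)$ there.

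For $k\sqrt c\le x\le1/2$ we have $p,q\asymp c$. Lemma~\ref{lem:moments} gives $b^c\le C$ and $a_0\le a^c\le C$ for some $a_0>0$, provided that $k$ is large. Hence
\[
L^cf(x)\ge3a_0(y-x)_+-3C(y-x)_+^2-O(\sqrt c).
\]
For $x\ge1/2$ we have $L^cf=0$. So if $y$ is small enough, then $L^cf\ge\kappa1_{[y/4,y/2]}-o(1)$ uniformly on $(0,2)$. Since $\mu^c(L^cf)=0$, it follows that $\mu^c([y/4,y/2])\to0$. Thus $w=0$ in \eqref{eq:form}.

Finally, let $\omega=\omega(c)\to0$ so slowly that $X^c$ is ergodic and $\mu^c([\omega,2-\omega])\le\omega$. Then $s^\pm\to s$ uniformly and $h_c=h$. The resulting family satisfies all the hypotheses of \cite{TT} and the first two inequalities of (B1), but not (E).

\end{document}
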